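\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[title]{appendix}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\E}{\operatorname{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the lower bounds for volatility estimation
under microstructure noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the minimax lower bounds of Munk and Schmidt-Hieber
for estimating the instantaneous volatility from observations with Gaussian
noise. The effect of perturbing the volatility is split into an adapted drift
of the Brownian motion and a shift of the noise. Girsanov's theorem and the
It\^o isometry then bound the Kullback-Leibler divergence in all three of their
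models, without any covariance matrices or eigenvalues. The resulting bounds
are nonasymptotic, require less smoothness, and extend to the Volterra kernels
$(t-s)^q$ for every $q\geq 0$.
\end{abstract}

\section{Introduction and Discussion}

Let $W$ be a standard Brownian motion on $[0,1]$, let $\sigma$ be an unknown
positive deterministic function, and put $X_t=\int_0^t\sigma(s)\,dW_s$. Suppose
that the data are
\begin{equation}
  Y_{i,n}=X_{i/n}+\tau\epsilon_{i},\quad i=1,\ldots,n.
  \label{eq.m1}
\end{equation}
The noise level $\tau>0$ is known, and
$\epsilon=(\epsilon_1,\ldots,\epsilon_n)$ is a standard normal vector
independent of $W$. The task is to recover the function $\sigma^2$ under
$L_2$-loss.

This is the basic model for high-frequency prices with microstructure noise.
For constant $\sigma$ the optimal rate is $n^{-1/4}$ (Gloter and Jacod
\cite{gj}, Cai et al.\ \cite{cai}). For H\"older smoothness
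$\alpha>(1+\sqrt5)/4$, Rei\ss\ \cite{rei} proved asymptotic equivalence with a
Gaussian shift experiment of noise level $\tau^{1/2}n^{-1/4}$. Hoffmann et al.\
\cite{hms} deduced lower bounds over Besov balls from this equivalence.

Munk and Schmidt-Hieber \cite{msh} studied (\ref{eq.m1}) together with two
variants, in which the Brownian motion is scaled in space,
\begin{equation}
  \tilde Y_{i,n}=\sigma(i/n)W_{i/n}+\tau\epsilon_{i},\quad i=1,\ldots,n,
  \label{eq.m2}
\end{equation}
or the signal is integrated once more,
\begin{equation}
  \bar Y_{i,n}=\int_0^{i/n}X_s\,ds+\tau\epsilon_{i},\quad i=1,\ldots,n.
  \label{eq.m3}
\end{equation}
Models (\ref{eq.m1}) and (\ref{eq.m3}) are the cases $q=0$ and $q=1$ of the
Volterra model
\begin{equation}
  Y^{(q)}_{i,n}=\int_0^{i/n}(i/n-s)^q\sigma(s)\,dW_s+\tau\epsilon_{i},
  \quad i=1,\ldots,n,\quad q\geq 0.
  \label{eq.m4}
\end{equation}

The theorems of \cite{msh} give the lower rate $n^{-\alpha/(4\alpha+2)}$ in
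model (\ref{eq.m1}) for $\alpha>1/2$ and in model (\ref{eq.m2}) for
$\alpha\geq1$. In model (\ref{eq.m3}) they give $n^{-\alpha/(8\alpha+4)}$ for
$\alpha>1/2$, and $n^{-1/8}$ for constant $\sigma$. Estimators attaining the
first rate over Sobolev-type classes are constructed in \cite{msh2}; see also
the thesis \cite{sh}. The proofs in \cite{msh} difference the data, bound the
Kullback-Leibler divergence by a Frobenius norm, and estimate the eigenvalues
of the covariance matrix. Model (\ref{eq.m2}) needs a delicate matrix
inequality in addition, and model (\ref{eq.m3}) needs a separate analysis of
second differences. Later information bounds for related models, such as those
of Sabel and Schmidt-Hieber \cite{ss} and Pasemann and Rei\ss\ \cite{pr}, also
work through covariances.

We prove all these lower bounds by one argument of a different kind. Consider
model (\ref{eq.m1}) with $|\sigma-\sigma_0|\leq\delta$ for a constant
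$\sigma_0$. Write $X=\sigma_0W+U$, and let $V_t$ be the average of $U$ over
$[t-h,t]$, with $U=0$ at negative times. Then
\[
  Y_{i,n}=(\sigma_0W+V)_{i/n}+\big((U-V)_{i/n}+\tau\epsilon_i\big).
\]
The process $V$ is adapted and differentiable, so it can be absorbed into the
Brownian motion, at a Kullback-Leibler cost of order $\delta^2/h$. The
remainder $U-V$ can be absorbed into the noise, at a cost of order
$\delta^2nh/\tau^2$. With $h=\tau n^{-1/2}$ the total is of order
$\delta^2n^{1/2}/\tau$, which is the estimate required. Model (\ref{eq.m2})
only adds one term to the drift, and model (\ref{eq.m3}) only changes the
weights in the average.

The general tools behind this argument are known. Lemma \ref{lem.kl} is the
easy half of the variational formula of Bou\'e and Dupuis \cite{bd}, applied to
the pair $(W,\epsilon)$; compare Lehec \cite[Proposition 1]{leh}. Comparing two
laws through an auxiliary process with an adapted drift is the idea of coupling
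by change of measure (Arnaudon et al.\ \cite{atw}) and of shifted composition
(Altschuler and Chewi \cite{ac}). Averaging over windows of length $n^{-1/2}$
is familiar from pre-averaging estimators (Jacod et al.\ \cite{jac}). The
hypotheses are the usual bumps (Tsybakov \cite{tsy}), and Lemma \ref{lem.cube}
is a variant of Assouad's lemma \cite{ass}, proved by the standard entropy
duality argument (as in Russo and Zou \cite{rz}). Our contribution is the
splitting above as a way to obtain these lower bounds. The proofs below use
only Girsanov's theorem for bounded drifts and the elementary rules for
stochastic integrals.

The argument also gives somewhat more than \cite{msh}. It covers every
$\alpha>0$ in models (\ref{eq.m1}) and (\ref{eq.m3}), and every
$\alpha\geq1/2$ in model (\ref{eq.m2}). In model (\ref{eq.m4}) it gives the
lower rate $n^{-\alpha/[(2q+2)(2\alpha+1)]}$, which was conjectured in
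\cite{msh} to be optimal. We do not address the matching upper bound. Finally,
the points $i/n$ may be replaced by any $n$ deterministic points of $[0,1]$
without changing the proofs.

\section{Results}

For probability measures $P,Q$ on $\R^n$ put
\begin{equation}
  d_K(P,Q):=\sup_F\Big\{\int F\,dP-\log\int e^F\,dQ\Big\},
  \label{eq.dk}
\end{equation}
where $F$ ranges over the bounded measurable functions and $\log$ is the
natural logarithm. This is the Donsker-Varadhan expression for the
Kullback-Leibler divergence. We use no other expression, so (\ref{eq.dk}) may
be read as the definition. The Euclidean norm is $|\cdot|$, and ``adapted''
refers to the filtration of $W$.

Girsanov's theorem \cite[Theorem 3.5.1 and Corollary 3.5.13]{ks} is needed in
the following form. If $a$ is a bounded, continuous, adapted process and $G$ is
a bounded measurable function on $C[0,1]$, then
\begin{equation}
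  \E\Big[G\Big(W+\int_0^\cdot a_t\,dt\Big)
  \exp\Big(-\int_0^1a_t\,dW_t-\frac12\int_0^1a_t^2\,dt\Big)\Big]=\E G(W).
  \label{eq.gir}
\end{equation}
The first lemma bounds the cost of dividing a signal between the drift and the
noise.

\begin{lem}
\label{lem.kl}
Let $T:C[0,1]\to\R^n$ be a bounded linear map, let $\sigma_0>0$, and let $S$ be
a square integrable random vector in $\R^n$ that is a measurable function of
$W$. Denote by $P$ the law of $S+\tau\epsilon$ and by $Q$ the law of
$\sigma_0TW+\tau\epsilon$. Then, for every continuous adapted process $v$ with
$\E\int_0^1v_t^2\,dt<\infty$ and $V_t:=\int_0^tv_s\,ds$,
\begin{equation}
  d_K(P,Q)\leq\frac1{2\sigma_0^2}\E\int_0^1v_t^2\,dt
  +\frac1{2\tau^2}\E\big|S-T(\sigma_0W+V)\big|^2.
  \label{eq.kl}
\end{equation}
\end{lem}

\begin{proof}
The left side does not involve $v$, and the right side is continuous in $v$ for
the norm $(\E\int_0^1v_t^2\,dt)^{1/2}$. By truncation we may therefore assume
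that $v$ is bounded. Put $a:=v/\sigma_0$ and
$b:=\tau^{-1}\big(S-T(\sigma_0W+V)\big)$, so that
\[
  S+\tau\epsilon=\sigma_0T\Big(W+\int_0^\cdot a_t\,dt\Big)+\tau(\epsilon+b),
\]
and define
\[
  \Lambda:=\exp\Big(-\langle b,\epsilon\rangle-\frac12|b|^2\Big)
  \exp\Big(-\int_0^1a_t\,dW_t-\frac12\int_0^1a_t^2\,dt\Big).
\]
Given $W$, the vector $b$ is fixed, and the first factor of $\Lambda$ turns
$\epsilon+b$ into a standard normal vector. By (\ref{eq.gir}), the second
factor then turns $W+\int_0^\cdot a_t\,dt$ into a Brownian motion. Hence
$\E\big[\Lambda e^{F(S+\tau\epsilon)}\big]=\int e^F\,dQ$ for every bounded
measurable $F$, and Jensen's inequality gives
\[
  \log\int e^F\,dQ\geq\int F\,dP+\E\log\Lambda.
\]
Both $\langle b,\epsilon\rangle$ and $\int_0^1a_t\,dW_t$ have mean zero, so
$-\E\log\Lambda$ is the right side of (\ref{eq.kl}).
\end{proof}

To choose the drift in model (\ref{eq.m4}), we need a function $g$ that is a
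polynomial on $[0,1]$, vanishes elsewhere, and is such that
\begin{equation}
  R(x):=x^q-\int_0^x(x-y)^qg(y)\,dy
  \quad\text{belongs to }L_2(0,\infty).
  \label{eq.R}
\end{equation}
For the three models of \cite{msh} we take
\begin{align*}
  q=0:&\quad g(y)=\mathbb{I}_{[0,1]}(y), && R(x)=(1-x)_+,\\
  q=1:&\quad g(y)=(4-6y)\,\mathbb{I}_{[0,1]}(y), && R(x)=x(1-x)_+^2.
\end{align*}
For other values of $q$ we fix a function $g$ from Lemma \ref{lem.g}. Write
$P_\sigma$ for the law of the data in model (\ref{eq.m4}), and
$\tilde P_\sigma$ for their law in model (\ref{eq.m2}).

\begin{lem}
\label{lem.main}
Let $\sigma$ be continuous with $\|\sigma-\sigma_0\|_\infty\leq\delta$ for a
constant $\sigma_0>0$, and put
\begin{equation}
  h:=(\tau^2/n)^{1/(2q+2)},\qquad A:=\sigma_0^{-2}\|g\|_2^2+\|R\|_2^2.
  \label{eq.hA}
\end{equation}
\begin{itemize}
\item[(i)] For every $q\geq0$ we have
$d_K(P_\sigma,P_{\sigma_0})\leq A\delta^2/(2h)$.
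\item[(ii)] If $q=0$ and $\sigma$ is continuously differentiable, then
\[
  d_K(\tilde P_\sigma,P_{\sigma_0})
  \leq A\big(\delta^2/h+\|\sigma'\|_\infty^2\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
Define $(Tw)_i:=w(i/n)$ if $q=0$, and
$(Tw)_i:=q\int_0^{i/n}(i/n-s)^{q-1}w(s)\,ds$ if $q>0$. For a continuous
semimartingale $Z$ with $Z_0=0$, integration by parts gives
$(TZ)_i=\int_0^{i/n}(i/n-s)^q\,dZ_s$. Thus $P_\sigma$ is the law of
$TX+\tau\epsilon$.

(i) Apply Lemma \ref{lem.kl} with $S=TX$ and
\[
  v_t:=\frac1h\int_0^tg\Big(\frac{t-s}h\Big)\big(\sigma(s)-\sigma_0\big)\,dW_s.
\]
This process is adapted. It has a continuous version, as one sees by expanding
the polynomial $g$ in the integral over $[(t-h)_+,t]$. For $t=i/n$, the
stochastic Fubini theorem and (\ref{eq.R}) give
\begin{align*}
  &\big(S-T(\sigma_0W+V)\big)_i\\
  &\quad=\int_0^t\Big[(t-s)^q
    -\frac1h\int_s^t(t-r)^qg\Big(\frac{r-s}h\Big)dr\Big]
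    \big(\sigma(s)-\sigma_0\big)\,dW_s\\
  &\quad=h^q\int_0^tR\Big(\frac{t-s}h\Big)\big(\sigma(s)-\sigma_0\big)\,dW_s.
\end{align*}
By the It\^o isometry,
\begin{equation}
  \E\int_0^1v_t^2\,dt\leq\frac{\delta^2\|g\|_2^2}h,\qquad
  \E\big|S-T(\sigma_0W+V)\big|^2\leq nh^{2q+1}\delta^2\|R\|_2^2.
  \label{eq.iso}
\end{equation}
Since $nh^{2q+1}/\tau^2=1/h$, the claim follows from (\ref{eq.kl}).

(ii) Integration by parts gives
$\sigma(t)W_t=X_t+\int_0^t\sigma'(s)W_s\,ds$ (this link between the two models
is noted in \cite[Section 2]{msh2}). Apply Lemma \ref{lem.kl} with
$S=T(\sigma W)$ and the drift $\tilde v_t:=v_t+\sigma'(t)W_t$. The added terms
cancel in the residual, so the second bound in (\ref{eq.iso}) is unchanged. The
first becomes
$\E\int_0^1\tilde v_t^2\,dt\leq2\delta^2\|g\|_2^2/h+\|\sigma'\|_\infty^2$.
As $\|g\|_2=1$, the claim again follows from (\ref{eq.kl}).
\end{proof}

We now turn to the minimax bounds. Let $\alpha,L>0$ and $0<l<u<\infty$, and let
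$p$ be the integer part of $\alpha$. As in \cite{msh}, the class
$\mathcal C^b(\alpha,L)$ consists of the $p$ times differentiable functions
$f:[0,1]\to[l,u]$ with
\[
  \big|f^{(p)}(x)-f^{(p)}(y)\big|\leq L|x-y|^{\alpha-p}
  \quad\text{for all }x\neq y.
\]
Infima over $\hat\sigma^2$ extend over all estimators based on the data.

\begin{thm}
\label{thm.1}
Consider model (\ref{eq.m1}) with $\alpha>0$, or model (\ref{eq.m2}) with
$\alpha\geq1/2$. There is a constant $C=C(\alpha,L,l,u)>0$ such that, for all
$\tau>0$ and $n\geq\tau^2$,
\[
  \inf_{\hat\sigma^2}\sup_{\sigma^2\in\mathcal C^b(\alpha,L)}
  \E\big\|\hat\sigma^2-\sigma^2\big\|_2^2
  \geq C\Big(\frac{\tau^2}n\Big)^{\frac\alpha{2\alpha+1}}.
\]
\end{thm}

\begin{proof}
We treat model (\ref{eq.m4}) for arbitrary $q$ together with model
(\ref{eq.m2}), for which $q=0$. Let $\sigma_0^2:=(l+u)/2$, take $h\leq1$ and
$A$ from (\ref{eq.hA}), and put
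\begin{equation}
  m:=\big\lceil h^{-1/(2\alpha+1)}\big\rceil,\qquad
  c:=\min\Big\{\frac L2,\ \frac{u-l}2,\ \sqrt{\frac l{16A}}\Big\}.
  \label{eq.mc}
\end{equation}
Fix a smooth function $\phi\not\equiv0$ with support in $(0,1)$ and
$\|\phi^{(j)}\|_\infty\leq1$ for $0\leq j\leq p+1$. For
$\omega\in\{-1,1\}^m$ define
\[
  \sigma_\omega^2:=\sigma_0^2+\sum_{k=1}^m\omega_k\psi_k,\qquad
  \psi_k(t):=c\,m^{-\alpha}\phi(mt-k+1).
\]
The $\psi_k$ have disjoint supports. Hence the $j$-th derivative of
$\sigma_\omega^2-\sigma_0^2$ is bounded by $c\,m^{j-\alpha}$ for
$0\leq j\leq p+1$. It follows that $l\leq\sigma_\omega^2\leq u$ and
\[
  \big|(\sigma_\omega^2)^{(p)}(x)-(\sigma_\omega^2)^{(p)}(y)\big|
  \leq2c\,m^{p-\alpha}\min\{1,m|x-y|\}\leq L|x-y|^{\alpha-p},
\]
so $\sigma_\omega^2\in\mathcal C^b(\alpha,L)$. Since
$\sigma_\omega\geq\sqrt l$, we also have
\[
  \|\sigma_\omega-\sigma_0\|_\infty^2\leq c^2m^{-2\alpha}/l,\qquad
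  \|\sigma_\omega'\|_\infty^2\leq c^2m^{2-2\alpha}/l.
\]
Now $m^{-2\alpha}/h\leq m$ by the choice of $m$. In model (\ref{eq.m2}),
moreover, $m^{2-2\alpha}\leq m$ because $\alpha\geq1/2$. By Lemma
\ref{lem.main}, in either model the law of the data under $\sigma_\omega$ has
divergence at most $2Ac^2m/l\leq m/8$ from $P_{\sigma_0}$.

Lemma \ref{lem.cube} therefore applies, with
$r^2=c^2m^{-2\alpha-1}\|\phi\|_2^2$. Using $m\leq2h^{-1/(2\alpha+1)}$, we
obtain
\begin{equation}
  \inf_{\hat\sigma^2}\sup_{\sigma^2\in\mathcal C^b(\alpha,L)}
  \E\big\|\hat\sigma^2-\sigma^2\big\|_2^2
  \geq\frac{c^2\|\phi\|_2^2}4\,m^{-2\alpha}
  \geq\frac{c^2\|\phi\|_2^2}{4^{\alpha+1}}\,h^{\frac{2\alpha}{2\alpha+1}}.
  \label{eq.final}
\end{equation}
For $q=0$ we have $h^2=\tau^2/n$, which proves the theorem.
\end{proof}

Model (\ref{eq.m3}) requires no further estimate. It is the case $q=1$ of the
next theorem, where the two exponents are $\alpha/(4\alpha+2)$ and $1/4$.

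\begin{thm}
\label{thm.2}
Consider model (\ref{eq.m4}) with $q\geq0$, and let $\alpha>0$. There is a
constant $C=C(q,\alpha,L,l,u)>0$ such that, for all $\tau>0$ and
$n\geq\tau^2$,
\[
  \inf_{\hat\sigma^2}\sup_{\sigma^2\in\mathcal C^b(\alpha,L)}
  \E\big\|\hat\sigma^2-\sigma^2\big\|_2^2
  \geq C\Big(\frac{\tau^2}n\Big)^{\frac\alpha{(q+1)(2\alpha+1)}}.
\]
If $\sigma$ is known to be constant, there is a constant
$\tilde C=\tilde C(q,l,u)>0$ such that, for the same $\tau$ and $n$,
\[
  \inf_{\hat\sigma^2}\sup_{\sigma^2\in[l,u]}
  \E\big(\hat\sigma^2-\sigma^2\big)^2
  \geq\tilde C\Big(\frac{\tau^2}n\Big)^{\frac1{2q+2}}.
\]
\end{thm}

\begin{proof}
The first bound is (\ref{eq.final}). For the second, keep $\sigma_0$, $h$ and
$A$, and define $c$ as in (\ref{eq.mc}) without the term $L/2$. The constants
$\sigma_\pm^2:=\sigma_0^2\pm c\sqrt h$ lie in $[l,u]$ and satisfy
$|\sigma_\pm-\sigma_0|^2\leq c^2h/l$. By Lemma \ref{lem.main}(i),
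$d_K(P_{\sigma_\pm},P_{\sigma_0})\leq Ac^2/(2l)\leq1/8$. Lemma \ref{lem.cube}
with $m=1$ and $\psi_1\equiv c\sqrt h$ gives the lower bound $c^2h/4$.
\end{proof}

\begin{rem}
Fixing $\tau$ and letting $n\to\infty$ in Theorem \ref{thm.1}, and in Theorem
\ref{thm.2} with $q=1$, gives all assertions of Theorems 2.1 and 2.2 of
\cite{msh}. In that paper $\tau$ is a fixed constant of the model. It is not
listed among the arguments of the constants, but enters them through the
quantities $C_\tau$ in the proofs. Here the dependence is explicit, and in
model (\ref{eq.m1}) it agrees with the noise level $\tau^{1/2}n^{-1/4}$ found
in \cite{rei}.
\end{rem}

\begin{appendices}

\section{Technical tools}

\begin{lem}
\label{lem.cube}
Let $f_0\in L_2[0,1]$, and let $\psi_1,\ldots,\psi_m\in L_2[0,1]$ be orthogonal
with common norm $r>0$. For $\omega\in\{-1,1\}^m$ put
$f_\omega:=f_0+\sum_k\omega_k\psi_k$. Suppose that $P_\omega$ and $Q$ are
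probability measures on $\R^n$ with $d_K(P_\omega,Q)\leq m/8$ for all $\omega$.
Then every estimator $\hat f:\R^n\to L_2[0,1]$ satisfies
\[
  \max_\omega\int\big\|\hat f-f_\omega\big\|_2^2\,dP_\omega\geq\frac{mr^2}4.
\]
\end{lem}

\begin{proof}
Set $\hat\omega_k:=1$ if $\langle\hat f-f_0,\psi_k\rangle\geq0$, and
$\hat\omega_k:=-1$ otherwise. Put
$F_\omega:=\frac12\langle\omega,\hat\omega\rangle$. If
$\hat\omega_k\neq\omega_k$, then
$|\langle\hat f-f_\omega,\psi_k\rangle|\geq r^2$. Bessel's inequality thus
gives
\begin{equation}
  \big\|\hat f-f_\omega\big\|_2^2\geq r^2\,\#\{k:\hat\omega_k\neq\omega_k\}
  =r^2\Big(\frac m2-F_\omega\Big).
  \label{eq.bessel}
\end{equation}
At every point of $\R^n$ we have
$2^{-m}\sum_\omega e^{F_\omega}=\cosh^m(1/2)\leq e^{m/8}$. By (\ref{eq.dk}) and
the concavity of the logarithm,
\[
  2^{-m}\sum_\omega\int F_\omega\,dP_\omega
  \leq\frac m8+\log\int2^{-m}\sum_\omega e^{F_\omega}\,dQ\leq\frac m4.
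\]
Now integrate (\ref{eq.bessel}) with respect to $P_\omega$ and average over
$\omega$.
\end{proof}

The last lemma is needed only for $q\notin\{0,1\}$, and so plays no part in the
three models of \cite{msh}.

\begin{lem}
\label{lem.g}
For every $q\geq0$ there is a function $g$, polynomial on $[0,1]$ and zero
elsewhere, for which (\ref{eq.R}) holds.
\end{lem}

\begin{proof}
Let $k:=\lceil q\rceil$. Evaluation at $0$ is a linear functional on the
polynomials of degree at most $k$. Hence one of these polynomials, $g$,
satisfies $\int_0^1\pi(y)g(y)\,dy=\pi(0)$ for all $\pi$ of degree at most $k$.
Extend $g$ by zero. Then $R$ is bounded on $(0,2]$. For $x\geq2$, let $\pi_x$
be the Taylor polynomial of degree $k$ of $y\mapsto(x-y)^q$ at $0$. There is a
constant $C_q$ such that, for $y\in[0,1]$,
\[
  |(x-y)^q-\pi_x(y)|\leq C_q(x-1)^{q-k-1}\leq C_q/(x-1).
\]
Since $\int_0^1\pi_x(y)g(y)\,dy=x^q$, we get $|R(x)|\leq C_q\|g\|_1/(x-1)$,
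which is square integrable on $[2,\infty)$.
\end{proof}

\end{appendices}

\end{document}
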